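\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\IGW{\mathcal{IGW}}
\def\SGW{\mathcal{SGW}}
\def\E{{\sf E}}
\def\Prob{{\sf P}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Invariants and attractors of Horton pruning\\ for arbitrary Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all critical and subcritical Galton-Watson measures that are invariant under Horton pruning, and the exact basin of attraction of each, with no regularity condition. Apart from the critical binary tree, the invariant measures are in bijection with the pairs $(q,\lambda)$, where $q\in(1/2,1)$ and $\lambda$ is any probability measure on the circle. The uniform $\lambda$ gives the family of Kovchegov and Zaliapin, and their regularity condition is necessary as well as sufficient for attraction to that family. When the condition fails, convergence requires a log-periodic offspring tail and is governed by phase locking of an explicit circle map. We also identify all limit points of iterated pruning, show that a generic critical measure approaches every one of them, and compute the Tokunaga coefficients and the Horton exponent of every invariant measure.
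\end{abstract}

\section{Introduction and motivation}

Horton pruning deletes the leaves of a rooted tree and then suppresses the vertices left with a single offspring. The operation underlies the Horton-Strahler ordering of river networks, and a random tree whose law it preserves is a natural model of combinatorial self-similarity; see the survey \cite{KZsurvey}. A pruned Galton-Watson tree, conditioned to be non-empty, is again a Galton-Watson tree. Pruning thus defines a dynamical system on the offspring distributions $\{q_m\}$ with $q_1=0$ and mean at most one.

Kovchegov and Zaliapin \cite{KZ21} determined the fixed points and the attractors of this system under a regularity condition on the generating function $Q(z)=\sum_m q_mz^m$:
\begin{equation}\tag{R}\label{R}
S'(1)=\lim_{z\to1-}\frac{1-S(z)}{1-z}\ \text{ exists, where }\ S(z)=\frac{Q(z)-zQ'(z)}{1-Q'(z)}.
\end{equation}
In this paper we solve both problems without \eqref{R}.

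\subsection{Invariance}
Burd, Waymire and Winn \cite{BWW00} proved that the critical binary tree is the only invariant measure with finite variance. By \cite[Thm.~2]{KZ21}, the invariant measures that satisfy \eqref{R} are the measures $\IGW(q)$, $q\in[1/2,1)$, with
\[Q(z)=z+q(1-z)^{1/q}.\]
The same paper \cite[Sect.~4]{KZ21} records, for each $q\in(1/2,1)$, an invariant measure that violates \eqref{R}; it is due to an anonymous referee. A uniqueness result free of \eqref{R} is known for prunings whose survival probabilities fill the interval $(0,1]$; see Duquesne and Winkel \cite{DW19} and Kovchegov, Xu and Zaliapin \cite{KXZ23}. As noted in \cite{KXZ23}, it does not apply to Horton pruning.

Theorem~\ref{thm:inv} gives the full list. Let $q\in(1/2,1)$, $\rho=1-q$, and let $\lambda$ be a $1$-periodic measure on $\mathbb R$ with unit mass per period. There are unique constants $\alpha\in(1,2)$ and $A>0$ for which
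\be\label{eq:qm}
q_0=q,\qquad q_1=0,\qquad q_m=\frac1{A\,m!}\int_{\mathbb R}\rho^{(m-\alpha)w}e^{-\rho^w}\lambda(dw)\quad(m\ge2)
\ee
is a critical offspring distribution. These distributions are invariant and pairwise distinct, and together with the critical binary one they are the only invariant ones. Lebesgue measure gives $\IGW(q)$, and the counting measure on $\mathbb Z$ gives the referee's example.

\subsection{Attraction}
Critical measures with bounded offspring number converge to the critical binary tree \cite{BWW00}. More generally, \eqref{R} implies convergence to $\IGW(1-S'(1))$ \cite[Thm.~3]{KZ21}. This was extended to generalized dynamical prunings in \cite{KXZ23}, still under \eqref{R}.

Theorem~\ref{thm:basin} gives a necessary and sufficient condition for convergence to each possible limit. In particular, it proves the converse of the attraction theorem of \cite{KZ21}: convergence to $\IGW(q)$ forces \eqref{R}.

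\subsection{Phase locking and limit points}
If \eqref{R} fails, the pruned measures can converge only when the offspring tail is asymptotically log-periodic. To such a tail we attach an explicit compact interval $J$. Theorem~\ref{thm:lock} shows that the pruned measures converge if $J$ has an integer in its interior, that they diverge if $J$ contains no integer, and that both outcomes occur in the remaining boundary case. In contrast with the regular case, the tail does not determine the limit. The mechanism is the phase locking of circle maps, familiar from Arnold \cite{Arnold61}. It also produces cycles of every length (Cor.~\ref{cor:cycles}).

Theorem~\ref{thm:generic} identifies all subsequential limits and shows that, for a generic critical measure in the sense of Baire, all of them occur. This is an analog of Doeblin's universal laws \cite[XVII.9]{Feller71} and of the universal Galton-Watson processes of Iyer, Leger and Pego \cite{ILP18}. In those results the scales may be chosen freely, whereas here the pruning dictates them.

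\subsection{Toeplitz property and Horton law}
The measure $\IGW(q)$ has Horton exponent $(1-q)^{-1/q}$ \cite[Lem.~10]{KZ21}. Corollary~\ref{cor:Tok} computes the Tokunaga coefficients of the measure \eqref{eq:qm} and shows that its Horton exponent is $(1-q)^{-\alpha}$.

\section{Preliminaries}

\subsection{Galton-Watson tree measures}
We consider finite planted trees: the root has one offspring, and every other vertex independently has $m$ offspring with probability $q_m$. Let $\cM$ be the set of such Galton-Watson measures with $q_1=0$ and $\sum_m mq_m\le1$, and let $X$ denote a random variable with law $\{q_m\}$. We call $q_0$ the {\it leaf probability}. Since $1\ge \E[X]\ge2(1-q_0)$, we have $q_0\ge1/2$, with equality only for the critical binary measure $\IGW(1/2)$. The measure with $q_0=1$ is called {\it trivial} and is denoted by $\IGW(1)$.

Convergence in $\cM$ means convergence of the probability of every tree. It is equivalent to convergence of every $q_m$. Indeed, tree probabilities are monomials in the $q_m$, and they include $q_0$ and $q_mq_0^m$. By tightness and Fatou's lemma, $\cM$ is compact; we fix a metric ${\rm dist}$ for its topology.

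For $\mu\in\cM$ and $x\in[0,1]$ set
\be\label{eq:psi}
\psi(x)=Q(1-x)-(1-x)=(1-\E[X])x+\sum_{m\ge2}q_m\big((1-x)^m-1+mx\big).
\ee
This function is convex, $\psi$ and $\psi'$ are positive on $(0,1]$, $\psi(1)=q_0$, and $\psi'(1)=1$. Criticality means $\psi'(0)=0$.

Call a function $f$ {\it admissible} if on $[0,1]$ it is a positive multiple of such a $\psi$, and write $[f]$ for the corresponding measure. Its generating function is $z+f(1-z)/f'(1)$. For example, $\IGW(q)=[x^{1/q}]$ for $q\in[1/2,1]$. Sums of admissible functions are admissible, since they correspond to mixtures of offspring distributions. Moreover,
\be\label{eq:conv}
[f_n]\to[f]\quad\Longleftrightarrow\quad \frac{f_n(x)}{f_n(1)}\to\frac{f(x)}{f(1)}\quad\text{for all }x\in(0,1].
\ee
The direct implication holds because the generating functions converge locally uniformly on $[0,1)$. The converse then follows from compactness.

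\subsection{Horton pruning, orders}
The Horton pruning $\cR(T)$ of a tree $T$ is obtained by deleting all leaves with their parental edges, and then replacing the two edges at each non-root vertex of degree two by a single edge. The order ${\sf ord}(T)$ is the least $k$ for which $\cR^k(T)$ has no edges. For a non-trivial $\mu\in\cM$, let $\cP\mu$ be the law of $\cR(T)$ under $\mu$, given that $\cR(T)$ has an edge. The measure $\mu$ is {\it prune-invariant} if $\cP\mu=\mu$. Throughout,
\[\mu_k=\cP^k\mu,\qquad x_k=\mu({\sf ord}(T)>k).\]

For $t\in(0,1]$ the function $\psi(t\,\cdot)$ is admissible. Indeed, the power series $z+\psi(t(1-z))/(t\psi'(t))$ has non-negative coefficients and no linear term, and at $z=1$ it has value $1$ and derivative $1-\psi'(0)/\psi'(t)$. We put
\[\mu^{[t]}=[\psi(t\,\cdot)],\qquad N_f(x)=x-\frac{f(x)}{f'(x)},\qquad N=N_\psi .\]
The leaf probability of $\mu^{[t]}$ is
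\be\label{eq:leaf}
\frac{\psi(t)}{t\psi'(t)}=1-\frac{N(t)}t .
\ee
Hence $0<N(x)\le x/2$ for non-trivial $\mu$. The function $N$ is non-decreasing, since $N'=\psi\psi''/(\psi')^2$. Also $N(x)=1-S(1-x)$, so \eqref{R} says that $S'(1)=\lim_{x\to0}N(x)/x$ exists.

\begin{lem}[{\bf Pruning a Galton-Watson tree}, \cite{BWW00}; {\cite[Lem.~8, Cor.~1]{KZ21}}]\label{lem:prune}
For a non-trivial $\mu\in\cM$ we have $\cP\mu=\mu^{[1-q_0]}$. Consequently,
\[\mu_k=\mu^{[x_k]},\qquad x_0=1,\qquad x_{k+1}=N(x_k).\]
\end{lem}

The second assertion follows from the first by \eqref{eq:leaf} and $(\mu^{[t]})^{[s]}=\mu^{[ts]}$. The lemma shows that $x_k\le2^{-k}$, that $\cP$ preserves criticality, and that $\cP$ is continuous on the non-trivial measures. The recursion for $x_k$ is Newton's method for $\psi$. See \cite{ELS14} for the link between that method and Horton-Strahler orders, and Khanfir \cite{Khanfir} for the asymptotics of $x_k$ in stable domains of attraction.

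\subsection{Branching mechanisms}
Let $\varphi(r)=e^{-r}-1+r$. A {\it branching mechanism} is a non-zero function
\be\label{eq:mech}
\Psi(x)=\beta_1x+\beta_2x^2+\int_{(0,\infty)}\varphi(xr)\,\Pi(dr),\qquad x\ge0,
\ee
where $\beta_1,\beta_2\ge0$ and $\Pi$ is a measure with $\int(r\wedge r^2)\Pi(dr)<\infty$. Expanding at $x=1$ shows that $\Psi$ is admissible, with
\be\label{eq:mechq}
q_m=\frac1{\Psi'(1)}\Big(\beta_2{\bf 1}_{\{m=2\}}+\int\frac{r^me^{-r}}{m!}\,\Pi(dr)\Big),\qquad m\ge2.
\ee
The measure $[\Psi]$ is critical if and only if $\beta_1=0$. It determines $(\beta_1,\beta_2,\Pi)$ up to a common factor, because $\Psi$ is analytic on $(0,\infty)$, $\beta_1=\Psi'(0)$, and $\Psi''$ is the Laplace transform of $2\beta_2\delta_0+r^2\Pi(dr)$.

We write $\cL$ for the set of all measures $[\Psi]$. They describe the discrete subtrees of L\'evy trees; see Duquesne and Le~Gall \cite{DLG02} and Duquesne and Winkel \cite{DW07,DW19}.

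\section{Main results}

\subsection{Rescaled generating functions}
The first lemma is a variant of the continuity theorems for scaling limits of branching processes (see \cite{ILP18}). It is also close to the description of infinitely extensible offspring distributions in \cite{DW07,DW19}. We prove the form that we need.

\begin{lem}[{\bf Rescaling}]\label{lem:scale}
Let $\mu\in\cM$, $t_n\to0$, and $\mu^{[t_n]}\to\nu$. Then $\nu=[\Psi]$ for a branching mechanism \eqref{eq:mech} with $\Psi(1)=1$, and the following hold.
\begin{itemize}
\item[(a)] $\psi(t_nu)/\psi(t_n)\to\Psi(u)$ and $N(t_nu)/t_n\to N_\Psi(u)$, locally uniformly in $u\in(0,\infty)$. In particular, $\mu^{[t_nu_n]}\to[\Psi(u\,\cdot)]$ whenever $u_n\to u\in(0,\infty)$.
\item[(b)] $\Prob(t_nX>r)/\psi(t_n)\to\Pi(r,\infty)$ for every $r>0$ that is not an atom of $\Pi$.
\end{itemize}
\end{lem}

\begin{proof}
For $r\in\{2t,3t,\dots\}$ and $0<u<1/t$ let $K_t(u,r)=(1-tu)^{r/t}-1+ur$. By \eqref{eq:psi},
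\[\omega_n=\frac1{\psi(t_n)}\Big((1-\E[X])t_n\,\delta_\infty+\sum_{m\ge2}q_mK_{t_n}(1,t_nm)\,\delta_{t_nm}\Big)\]
is a probability measure on the compact space $[0,\infty]$. For fixed $u>0$ and large $n$,
\[\frac{\psi(t_nu)}{\psi(t_n)}=\int\kappa_n(r)\,\omega_n(dr),\qquad\text{where }\ \kappa_n(r)=\frac{K_{t_n}(u,r)}{K_{t_n}(1,r)},\quad\kappa_n(\infty)=u.\]
Let $\kappa(r)=\varphi(ur)/\varphi(r)$, extended continuously by $\kappa(0)=u^2$ and $\kappa(\infty)=u$. Suppose that $r_n\in{\rm supp}\,\omega_n$ and $r_n\to r$ along a subsequence. Then $\kappa_n(r_n)\to\kappa(r)$. This is clear for $0<r<\infty$. For $r=\infty$ it follows from $|K_t(u,r)-ur|\le1$. For $r=0$ it follows from Taylor's formula
\[K_t(u,r)=\tfrac12\,r(r-t)\,u^2(1-\xi tu)^{r/t-2}\quad\text{for some }\xi\in[0,1].\]
Hence the supremum of $|\kappa_n-\kappa|$ over ${\rm supp}\,\omega_n$ tends to zero.

Let $\omega$ be a weak limit point of $\omega_n$. Along the corresponding subsequence, $\psi(t_nu)/\psi(t_n)\to\Psi(u)$ for every $u>0$, where $\Psi$ is given by \eqref{eq:mech} with
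\[\beta_1=\omega\{\infty\},\qquad\beta_2=\omega\{0\},\qquad\Pi(dr)=\omega(dr)/\varphi(r)\ \text{ on }(0,\infty).\]
Thus $\Psi(1)=1$, and $\nu=[\Psi]$ by \eqref{eq:conv}. These two facts determine $\omega$, so the whole sequence $\omega_n$ converges. Convex functions that converge pointwise to a smooth limit converge locally uniformly, together with their first derivatives. This proves (a).

For (b), write $\Prob(t_nX>r)/\psi(t_n)=\int_{(r,\infty]}K_{t_n}(1,s)^{-1}\omega_n(ds)$, the integrand being $0$ at $s=\infty$. It remains to note that $K_t(1,s)-\varphi(s)=(1-t)^{s/t}-e^{-s}\to0$ uniformly in $s$ as $t\to0$, and that $1/\varphi$ is continuous on $[r,\infty]$.
\end{proof}

\subsection{Invariant Galton-Watson measures}
A {\it profile} is a Borel measure $\lambda$ on $\mathbb R$ that is invariant under $w\mapsto w+1$ and has $\lambda[0,1)=1$. Profiles correspond to probability measures on the circle $\mathbb R/\mathbb Z$. Let $\lambda_\theta$ be the image of $\lambda$ under $w\mapsto w+\theta$.

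For $\rho\in(0,1)$ and real $\alpha$, let $\Pi_{\rho,\lambda,\alpha}$ be the image of $\rho^{-\alpha w}\lambda(dw)$ under $w\mapsto\rho^w$. Comparison with geometric series shows that it integrates $r\wedge r^2$ if and only if $1<\alpha<2$. In that case it is the L\'evy measure of a semistable law \cite[Sect.~14]{Sato99}, and we set
\[\Psi_{\rho,\lambda,\alpha}(x)=\int_{\mathbb R}\varphi(x\rho^w)\,\rho^{-\alpha w}\lambda(dw).\]
A change of variables gives
\be\label{eq:semi}
\Psi_{\rho,\lambda,\alpha}(\rho^\theta x)=\rho^{\alpha\theta}\,\Psi_{\rho,\lambda_\theta,\alpha}(x),
\qquad\text{and so}\qquad
\Psi_{\rho,\lambda,\alpha}(\rho x)=\rho^{\alpha}\,\Psi_{\rho,\lambda,\alpha}(x).
\ee

\begin{lem}[{\bf Invariance at one scale}]\label{lem:fixed}
Let $\rho\in(0,1)$. A non-trivial $\mu\in\cM$ satisfies $\mu^{[\rho]}=\mu$ if and only if $\mu=\IGW(1/2)$ or $\mu=[\Psi_{\rho,\lambda,\alpha}]$ for some profile $\lambda$ and some $\alpha\in(1,2)$.
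\end{lem}

\begin{proof}
Sufficiency follows from \eqref{eq:semi} and $\IGW(1/2)=[x^2]$. Conversely, suppose that $\mu^{[\rho]}=\mu$. Then $\mu^{[\rho^n]}=\mu$ for all $n$, so $\mu=[\Psi]$ by Lem.~\ref{lem:scale}. Moreover, $\Psi(\rho x)=\rho^\alpha\Psi(x)$ on $[0,1]$ for some real $\alpha$. By uniqueness in \eqref{eq:mech},
\[\rho\beta_1=\rho^\alpha\beta_1,\qquad\rho^2\beta_2=\rho^\alpha\beta_2,\]
and the image of $\Pi$ under $r\mapsto\rho r$ is $\rho^\alpha\Pi$.

If $\Pi=0$, then $\beta_2>0$ because $\mu$ is non-trivial. So $\alpha=2$, $\beta_1=0$, and $\mu=[x^2]$. If $\Pi\ne0$, the image of $r^\alpha\Pi(dr)$ under $r\mapsto\log_\rho r$ is non-zero, locally finite and $1$-periodic. Hence $\Pi$ is a multiple of some $\Pi_{\rho,\lambda,\alpha}$. Integrability forces $1<\alpha<2$, and then $\beta_1=\beta_2=0$.
\end{proof}

Horton pruning imposes one more equation: the leaf probability must be $1-\rho$. The next lemma shows that this equation fixes $\alpha$ and places no constraint on the profile. For $q\in(1/2,1)$ define
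\[h_q(r)=\varphi(r)-qr\varphi'(r)=r(1-e^{-r})\big(\gamma(r)-q\big),\qquad\gamma(r)=\frac1{1-e^{-r}}-\frac1r.\]
We have $\gamma(0+)=1/2$, $\gamma(\infty)=1$, and $\gamma'(r)=r^{-2}-(2\sinh(r/2))^{-2}>0$. Hence there is a point $r_q>0$ such that
\be\label{eq:sign}
h_q<0\ \text{ on }(0,r_q),\qquad h_q>0\ \text{ on }(r_q,\infty).
\ee

\begin{lem}[{\bf Leaf probability}]\label{lem:alpha}
Fix $\rho\in(0,1)$ and a profile $\lambda$. As a function of $\alpha$, the leaf probability of $[\Psi_{\rho,\lambda,\alpha}]$ is a strictly decreasing bijection from $(1,2)$ onto $(1/2,1)$.
\end{lem}

\begin{proof}
The leaf probability $\Psi_{\rho,\lambda,\alpha}(1)/\Psi_{\rho,\lambda,\alpha}'(1)$ is a weighted average of values of $\gamma$, so it lies in $(1/2,1)$. Fix $q\in(1/2,1)$. The leaf probability minus $q$ has the sign of
\[H(\alpha)=\int_{\mathbb R}h_q(\rho^w)\Big(\frac{\rho^w}{r_q}\Big)^{-\alpha}\lambda(dw).\]
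By \eqref{eq:sign}, the integrand is strictly decreasing in $\alpha$ whenever $\rho^w\ne r_q$. Hence $H$ is strictly decreasing, and it is continuous by dominated convergence. Next, $h_q(r)\sim(1-q)r$ as $r\to\infty$ and $h_q(r)\sim(\frac12-q)r^2$ as $r\to0$. Thus, as $\alpha\downarrow1$, the integral over $\{\rho^w>r_q\}$ tends to $+\infty$ while the rest stays bounded. As $\alpha\uparrow2$, the integral over $\{\rho^w<r_q\}$ tends to $-\infty$ while the rest stays bounded.

So the leaf probability equals $q$ for exactly one $\alpha$, exceeds $q$ to the left of it, and is below $q$ to the right. Since $q$ is arbitrary, the lemma follows.
\end{proof}

\begin{Def}[{\bf Semistable Galton-Watson measures}]
For $q\in(1/2,1)$ and a profile $\lambda$, let $\alpha(q,\lambda)$ be the unique $\alpha\in(1,2)$ such that
\[\int_{\mathbb R}h_q(\rho^w)\,\rho^{-\alpha w}\lambda(dw)=0,\qquad\rho=1-q.\]
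The semistable Galton-Watson measure is $\SGW(q,\lambda)=[\Psi_{1-q,\lambda,\alpha(q,\lambda)}]$.
\end{Def}

This measure is critical. By \eqref{eq:mechq}, its offspring distribution is \eqref{eq:qm} with $\alpha=\alpha(q,\lambda)$ and $A=\int\rho^{(1-\alpha)w}(1-e^{-\rho^w})\lambda(dw)$.

\begin{thm}[{\bf All prune-invariant measures}]\label{thm:inv}
A critical or subcritical Galton-Watson measure with $q_1=0$ is prune-invariant if and only if it is the critical binary measure or $\SGW(q,\lambda)$ for some $q\in(1/2,1)$ and some profile $\lambda$. Distinct pairs $(q,\lambda)$ give distinct measures.
\end{thm}

\begin{proof}
By Lem.~\ref{lem:prune}, invariance means that $\mu$ is non-trivial and $\mu^{[\rho]}=\mu$ with $\rho=1-q_0$. This holds for the critical binary measure. Any other non-trivial measure has $q_0\in(1/2,1)$. By Lem.~\ref{lem:fixed}, it is invariant exactly when it has the form $[\Psi_{1-q_0,\lambda,\alpha}]$. By Lem.~\ref{lem:alpha}, the measure $[\Psi_{1-q,\lambda,\alpha}]$ has leaf probability $q$ exactly when $\alpha=\alpha(q,\lambda)$. This proves the first statement.

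The measure $\SGW(q,\lambda)$ determines $q$ as its leaf probability, and then $\alpha$ by \eqref{eq:semi}. It also determines $\Pi_{1-q,\lambda,\alpha}$, and hence $\lambda$, up to a factor. The factor is fixed by $\lambda[0,1)=1$.
\end{proof}

\begin{rem}[{\bf The known examples}]\label{rem:known}
If $\lambda$ is Lebesgue measure, \eqref{eq:semi} gives $\Psi_{\rho,\lambda,\alpha}(x)=Cx^\alpha$. Then $\alpha(q,\lambda)=1/q$ and $\SGW(q,\lambda)=\IGW(q)$. This instance of \eqref{eq:qm}, and the one with the counting measure on $\mathbb Z$, appear in \cite[Sect.~4]{KZ21}.
\end{rem}

\subsection{Attractors and basins of attraction}
A non-trivial subcritical measure has $\psi'(0)>0$, so $\mu_k\to\IGW(1)$ by \eqref{eq:leaf}, as shown in \cite{KZ21}. We therefore turn to critical measures.

\begin{Def}[{\bf Tail type}]
Let $\rho\in(0,1)$, $\alpha\in(1,2)$, and let $\lambda$ be a profile. A critical measure has tail type $(\rho,\lambda,\alpha)$ along a sequence $t_n\in(0,1]$ if $t_{n+1}/t_n\to\rho$ and there are $d_n>0$ such that
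\[d_n^{-1}\,\Prob(t_nX>r)\to\Pi_{\rho,\lambda,\alpha}(r,\infty)\]
for every $r>0$ that is not an atom of $\Pi_{\rho,\lambda,\alpha}$. It has tail type $(\rho,\lambda,\alpha)$ if this holds along some sequence.
\end{Def}

Conditions of this kind describe the domains of geometric partial attraction of semistable laws \cite{Megyesi00}. The next lemma is a Tauberian statement for them; see Kevei \cite{Kevei20} for related results.

\begin{lem}[{\bf Tails and rescaling}]\label{lem:tauber}
Let $\mu$ be critical and $t_{n+1}/t_n\to\rho$. Then $\mu$ has tail type $(\rho,\lambda,\alpha)$ along $t_n$ if and only if $\mu^{[t_n]}\to[\Psi_{\rho,\lambda,\alpha}]$.
\end{lem}

\begin{proof}
Convergence implies the tail condition by Lem.~\ref{lem:scale}(b). For the converse, write $\Pi=\Pi_{\rho,\lambda,\alpha}$ and $V(y)=\Prob(X>y)$. Choose $r_0$ that is not an atom of $\Pi$; then neither is $r_0/\rho$. Put $y_n=r_0/t_n$. Since $V$ is monotone,
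\[\frac{y_{n+1}}{y_n}\to\frac1\rho,\qquad\frac{V(y_{n+1})}{V(y_n)}\to\frac{\Pi(r_0/\rho,\infty)}{\Pi(r_0,\infty)}=\rho^\alpha.\]
Fix $1<\alpha_1<\alpha<\alpha_2<2$. From some index $n_0$ on, $y_n$ increases, $y_n^{\alpha_1}V(y_n)$ decreases, and $y_n^{\alpha_2}V(y_n)$ increases. Bound $V$ by $V(y_j)$ on $[y_j,y_{j+1})$, $j\ge n_0$, and by $1$ below $y_{n_0}$. As $V(y_n)/d_n$ has a positive finite limit, this gives
\be\label{eq:potter}
d_n^{-1}V(r/t_n)\le C\max\{r^{-\alpha_1},r^{-\alpha_2}\}\quad(r>0,\ n\ge n_0),\qquad t_n^2=o(d_n).
\ee
Criticality yields
\be\label{eq:laplace}
\psi(1-e^{-s})=\E[\varphi(sX)]-\varphi(s),\qquad s>0.
\ee
Fix $x\in(0,1]$ and define $u_n\to x$ by $1-e^{-t_nu_n}=t_nx$. By Fubini's theorem, \eqref{eq:potter}, and dominated convergence,
\begin{align*}
\frac{\psi(t_nx)}{d_n}&=\int_0^\infty u_n(1-e^{-u_nr})\frac{V(r/t_n)}{d_n}\,dr+o(1)\\
&\longrightarrow\int_0^\infty x(1-e^{-xr})\,\Pi(r,\infty)\,dr=\Psi_{\rho,\lambda,\alpha}(x).
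\end{align*}
Now apply \eqref{eq:conv}.
\end{proof}

\begin{thm}[{\bf Exact basins of attraction}]\label{thm:basin}
Let $\mu\in\cM$ be critical.
\begin{itemize}
\item[(a)] If $\mu_k$ converges, its limit is $\IGW(1/2)$, $\IGW(1)$, or some $\SGW(q,\lambda)$.
\item[(b)] $\mu_k\to\SGW(q,\lambda)$ if and only if $\mu$ has tail type $(1-q,\lambda,\alpha(q,\lambda))$ along the sequence $x_k$.
\item[(c)] For $q\in[1/2,1]$ the following are equivalent:
\begin{itemize}
\item[(i)] $\mu_k\to\IGW(q)$;
\item[(ii)] condition \eqref{R} holds with $S'(1)=1-q$;
\item[(iii)] $\psi$ is regularly varying at $0$ with index $1/q$;
\item[(iv)] as $y\to\infty$,
\[\begin{cases}
\E[X^2{\bf 1}_{\{X\le y\}}]\text{ is slowly varying},& \text{if } q=1/2,\\
y^{1/q}\,\Prob(X>y)\text{ is slowly varying},& \text{if } 1/2<q<1,\\
\E[X{\bf 1}_{\{X>y\}}]\text{ is slowly varying},& \text{if } q=1.
\end{cases}\]
\end{itemize}
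\end{itemize}
\end{thm}

In (c), the implication (ii)$\Rightarrow$(i) is \cite[Thm.~3]{KZ21}, and the equivalence of (ii)--(iv) belongs to Karamata's theory (compare \cite{Khanfir}). The new implication is (i)$\Rightarrow$(ii).

\begin{proof}
(a) A non-trivial limit is a fixed point of $\cP$ by continuity. Apply Thm.~\ref{thm:inv}.

\medskip\noindent
(b) The leaf probability of $\mu_k$ is $1-x_{k+1}/x_k$. So each of the two conditions implies $x_{k+1}/x_k\to1-q$, and Lem.~\ref{lem:tauber} applies with $t_k=x_k$.

\medskip\noindent
(c) Assume (i). By Lem.~\ref{lem:scale}(a) with $\Psi(u)=u^{1/q}$, for every $C>1$,
\be\label{eq:window}
\sup_{x_k\le x\le Cx_k}\Big|\frac{N(x)}x-(1-q)\Big|\to0.
\ee
If $q<1$, the ratios $x_{k-1}/x_k$ are bounded, and \eqref{eq:window} gives (ii). If $q=1$, the remaining points $x\in[Cx_k,x_{k-1}]$ satisfy
\[0\le\frac{N(x)}x\le\frac{N(x_{k-1})}{Cx_k}=\frac1C\]
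by monotonicity of $N$. As $C$ is arbitrary, (ii) holds again.

Condition (ii) says that $x\psi'(x)/\psi(x)\to1/q$. Integrating with respect to $dx/x$ between $t$ and $tu$ gives $\psi(tu)/\psi(t)\to u^{1/q}$, which is (iii). By \eqref{eq:conv}, (iii) gives $\mu^{[t]}\to\IGW(q)$ as $t\to0$, and hence (i).

Finally, the Bingham-Doney theorem \cite[Thm.~8.1.6]{BGT87} states that, for $X\ge0$ with finite mean, $\E[\varphi(sX)]$ is regularly varying at $0$ with index $1/q$ if and only if (iv) holds. We have $\psi(1-e^{-s})\sim\psi(s)$, because $1\le x\psi'(x)/\psi(x)\le2$. So, by \eqref{eq:laplace},
\[\frac{\psi(s)}{\E[\varphi(sX)]}\to1-\frac1{\E[X^2]}\in(0,1]\qquad\text{as } s\to0.\]
Thus (iii) and (iv) are equivalent.
\end{proof}

\subsection{Phase locking}
The criterion in Thm.~\ref{thm:basin}(b) involves the sequence $x_k$, which depends on the whole offspring distribution. We now determine what the tail type alone implies.

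Call a profile {\it primitive} if $\lambda_\theta=\lambda$ only for integer $\theta$. The periods of a profile other than Lebesgue measure form a proper closed subgroup $p^{-1}\mathbb Z$ of $\mathbb R$. Then $\Pi_{\rho,\lambda,\alpha}$ is a multiple of $\Pi_{\rho^{1/p},\lambda',\alpha}$ with $\lambda'$ primitive. Tail type $(\rho,\lambda,\alpha)$ along $t_n$ implies tail type $(\rho^{1/p},\lambda',\alpha)$ along the refined sequence $t_n\rho^{j/p}$, $0\le j<p$. Hence, by Thm.~\ref{thm:basin} and Rem.~\ref{rem:known}, {\it if $\mu$ violates \eqref{R} and $\mu_k$ converges, then $\mu$ has a tail type with a primitive profile}.

Fix a type $(\rho,\lambda,\alpha)$ with $\lambda$ primitive. Write $\Psi=\Psi_{\rho,\lambda,\alpha}$ and $\Pi=\Pi_{\rho,\lambda,\alpha}$, and for real $\theta$ set
\[\nu_\theta=[\Psi(\rho^\theta\,\cdot)]=[\Psi_{\rho,\lambda_\theta,\alpha}],\qquad
\tau(\theta)=\log_\rho\Big(1-\frac{\Psi(\rho^\theta)}{\rho^\theta\Psi'(\rho^\theta)}\Big),\qquad J=\tau(\mathbb R).\]
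The map $\theta\mapsto\nu_\theta$ is continuous and injective on $\mathbb R/\mathbb Z$. The leaf probability of $\nu_\theta$ is $1-\rho^{\tau(\theta)}$, and so by Lem.~\ref{lem:prune}
\be\label{eq:circle}
\cP\nu_\theta=\nu_{F(\theta)},\qquad\text{where }\ F(\theta)=\theta+\tau(\theta)=\log_\rho N_\Psi(\rho^\theta).
\ee

\begin{lem}[{\bf The circle map}]\label{lem:circle}
The function $\tau$ is $1$-periodic, real analytic, non-constant, and greater than $\log_\rho(1/2)$. The map $F$ is strictly increasing. The set $J$ is a compact interval of length less than $1$ whose interior contains $\log_\rho(1-1/\alpha)$. As $\alpha$ increases from $1$ to $2$, both endpoints of $J$ decrease strictly and continuously from $\infty$ to $\log_\rho(1/2)$.
\end{lem}

\begin{proof}
Periodicity follows from \eqref{eq:semi}, analyticity from that of $\Psi$, and the lower bound from Lem.~\ref{lem:alpha}. The map $F$ increases strictly because $N_\Psi'=\Psi\Psi''/(\Psi')^2>0$. Hence $\tau(\theta)-\tau(\theta')<1$ for $\theta<\theta'<\theta+1$, which bounds the length of $J$. Next,
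\[\frac d{d\theta}\log_\rho\Psi(\rho^\theta)=\frac1{1-\rho^{\tau(\theta)}},\qquad\text{so by \eqref{eq:semi}}\qquad\int_0^1\frac{d\theta}{1-\rho^{\tau(\theta)}}=\alpha .\]
If $\tau$ were constant, $\Psi$ would be a multiple of a power and $\nu_\theta$ would not depend on $\theta$. So $\tau$ is not constant, and it takes values on both sides of $\log_\rho(1-1/\alpha)$. Finally, $\tau$ is jointly continuous in $(\theta,\alpha)$. The last assertion follows from Lem.~\ref{lem:alpha}, applied to each $\lambda_\theta$, and Dini's theorem.
\end{proof}

\begin{thm}[{\bf Phase locking}]\label{thm:lock}
Let $\cD$ be the class of critical measures with tail type $(\rho,\lambda,\alpha)$, where $\lambda$ is primitive.
\begin{itemize}
\item[(a)] If $J$ contains no integer, then $\mu_k$ diverges for every $\mu\in\cD$.
\item[(b)] If the interior of $J$ contains an integer $p$, then $\mu_k$ converges for every $\mu\in\cD$. The limit is one of the finitely many invariant measures $\nu_\theta$ with $\tau(\theta)=p$. Moreover, there are two measures in $\cD$ with different limits whose sequences $(q_m)_{m\ge3}$ are proportional.
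\item[(c)] If an endpoint of $J$ is an integer, then $\mu_k$ converges for some $\mu\in\cD$ and diverges for some other $\mu\in\cD$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mu$ have the given tail type along $t_n$. By Lem.~\ref{lem:tauber}, $\mu^{[t_n]}\to\nu_0$. After dropping finitely many terms, $t_n$ is strictly decreasing. Extend it to a function $t(\theta)$ by interpolating $\log_\rho t_n$ linearly. The slopes of $\log_\rho t(\theta)$ tend to $1$. For large $k$ define $\theta_k\to\infty$ by $x_k=t(\theta_k)$. With $n=\lfloor\theta_k\rfloor$ we have $x_k=t_n\rho^{\theta_k-n+o(1)}$, so Lem.~\ref{lem:scale}(a) gives
\[{\rm dist}(\mu_k,\nu_{\theta_k})\to0,\qquad\log_\rho(x_{k+1}/x_k)=\tau(\theta_k)+o(1).\]
Since $\tau$ is bounded and the slopes tend to $1$,
\be\label{eq:pseudo}
\theta_{k+1}=F(\theta_k)+\varepsilon_k,\qquad\varepsilon_k\to0.
\ee
Thus $\mu_k$ converges if and only if $\theta_k$ converges modulo $1$. In that case the limit $\theta$ satisfies $\tau(\theta)\in\mathbb Z$. This proves (a).

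\medskip\noindent
{\it Convergence in (b).} Put $v_k=\theta_k-pk$ and $G=F-p$, so that $v_{k+1}=G(v_k)+\varepsilon_k$. The function $G(v)-v=\tau(v)-p$ is periodic, takes both signs, and has isolated zeros by analyticity. Since $G$ is increasing,
\be\label{eq:barrier}
\begin{aligned}
G(v)-v>|\varepsilon_k|\ \text{ and }\ v_k\ge v\quad&\Longrightarrow\quad v_{k+1}>v,\\
v-G(v)>|\varepsilon_k|\ \text{ and }\ v_k\le v\quad&\Longrightarrow\quad v_{k+1}<v.
\end{aligned}
\ee
Applying this to the integer translates of one point of each sign shows that $v_k$ is bounded. If $\liminf v_k<\limsup v_k$, some $v$ strictly between them has $G(v)\ne v$. The sequence would cross $v$ infinitely often in both directions, contrary to \eqref{eq:barrier}. So $v_k$ converges to a fixed point $v_\infty$ of $G$, and $\mu_k\to\nu_{v_\infty}$.

\medskip\noindent
{\it Different limits in (b).} Consider the measures $[\Psi(x)+sx^2]$, $s\ge0$. By \eqref{eq:mechq}, their sequences $(q_m)_{m\ge3}$ are proportional. They therefore share the tail type of $\nu_0$ along $t_n=\rho^n$, and we may take $\theta_k=\log_\rho x_k$ for all $k\ge0$. Write $v_k(s)$, $\varepsilon_k(s)$, $v_\infty(s)$ for the quantities above. Each $v_k(s)$ is continuous in $s$. The corresponding function $N$ is
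\[N_s(x)=\frac{\Psi'(x)\,N_\Psi(x)+2sx\cdot(x/2)}{\Psi'(x)+2sx}.\]
We have $N_\Psi(x)\le x/2$. By \eqref{eq:semi}, $\Psi'(x)N_\Psi(x)/x^\alpha$ is bounded below by a positive constant. Hence $1\le N_s(x)/N_\Psi(x)\le1+Csx^{2-\alpha}$. As $x_k\le2^{-k}$, it follows that $\varepsilon_k(s)\le0$ and that $\varepsilon_k(s)\to0$ uniformly for bounded $s$.

Since $v_{k+1}(s)\le G(v_k(s))$ and every unit interval contains a fixed point of $G$, we have $v_\infty(s)\le v_k(s)+1$ for all $k$. As $s\to\infty$, $N_s(x)\to x/2$ locally uniformly on $(0,1]$, so $v_k(s)\to k(\log_\rho(1/2)-p)$. Here $\log_\rho(1/2)<p$, and therefore
\be\label{eq:escape}
v_\infty(s)\to-\infty\qquad\text{as } s\to\infty.
\ee

Call a fixed point $v^*$ of $G$ {\it stable} if $G(v)-v$ changes sign from plus to minus at $v^*$. Stable points exist, and their set is invariant under integer translations. Given a stable $v^*$, let $I$ be a closed interval centered at $v^*$ that contains no other fixed point. By \eqref{eq:barrier}, applied at the endpoints of $I$, for every $s_1$ there is $k_0$ such that
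\be\label{eq:trap}
s\le s_1,\quad k\ge k_0,\quad v_k(s)\in I\quad\Longrightarrow\quad v_\infty(s)=v^*.
\ee
In particular, $\{s:v_\infty(s)=v^*\}$ is open in $[0,\infty)$. If $v_\infty(s)$ were stable for every $s$, it would be locally constant and hence constant, contrary to \eqref{eq:escape}. So some $v_\infty(s)$ is not stable.

On the other hand, choose a stable $v^*<v_\infty(0)$, and then $s_1$ with $v_\infty(s_1)<v^*$. For large $k$ we have $v_k(s_1)<v^*<v_k(0)$, so $v_k(s)=v^*$ for some $s\in[0,s_1]$. By \eqref{eq:trap}, $v_\infty(s)=v^*$ is stable. A stable and a non-stable point are distinct modulo $1$, so they give different limit measures.

\medskip\noindent
{\it Part (c).} Let $p$ be the integer endpoint; it is the only integer in $J$. If $\tau(\theta)=p$, then $\nu_\theta$ is invariant by \eqref{eq:circle}. It belongs to $\cD$ by Lem.~\ref{lem:tauber} with $t_n=\rho^{n-\theta}$.

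To construct a divergent example, let $q=1-\rho^p$. Let $\sigma=1$ if $p=\min J$ and $\sigma=-1$ if $p=\max J$. Then
\be\label{eq:oneside}
\sigma\int h_q(xr)\,\Pi(dr)=\sigma\big(\Psi(x)-qx\Psi'(x)\big)\ge0\qquad\text{for all }x>0.
\ee
Put
\[\ell(r)=\big(\ln(e+r)\big)^\sigma,\qquad\Phi(x)=\int\varphi(xr)\,\ell(r)\,\Pi(dr),\qquad\mu=[\Phi].\]
The ratio $\ell(ry)/\ell(y)$ is at most $1+|\ln r|$ and tends to $1$ as $y\to\infty$. By dominated convergence,
\[\frac{\Phi(\rho^nx)}{\rho^{n\alpha}\ell(\rho^{-n})}=\int\varphi(xr)\frac{\ell(r\rho^{-n})}{\ell(\rho^{-n})}\,\Pi(dr)\to\Psi(x).\]
So $\mu\in\cD$ with $t_n=\rho^n$. By monotonicity of $\Phi$, we also get $x\Phi'(x)\le2\Phi(x)\le Cx^\alpha\ell(1/x)$ for $x\le1$. By \eqref{eq:oneside},
\[\sigma\big(\Phi(x)-qx\Phi'(x)\big)\ge\int h_q(xr)\,\sigma\big(\ell(r)-\ell(r_q/x)\big)\,\Pi(dr).\]
The integrand is non-negative by \eqref{eq:sign}, since $\sigma\ell$ is increasing. Below, $c_1,c_2,\dots$ are positive constants. The set $\{r:2r_q\le xr<2r_q/\rho\}$ has $\Pi$-measure at least $c_1x^\alpha$. On it the integrand is at least $c_2\ell(1/x)/\ln(1/x)$ for small $x$. Dividing by $x\Phi'(x)$ and using \eqref{eq:leaf} at $x=x_k$, we obtain
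\be\label{eq:drift}
\sigma\Big(\rho^p-\frac{x_{k+1}}{x_k}\Big)\ge\frac{c_3}{\ln(1/x_k)}\qquad\text{for large }k.
\ee
Suppose that $\mu_k$ converges. Then $v_k=\log_\rho x_k-pk$ converges modulo $1$ to a point where $\tau=p$. By \eqref{eq:pseudo}, $v_{k+1}-v_k\to0$, so $v_k$ converges in $\mathbb R$. In particular $\ln(1/x_k)=O(k)$, and \eqref{eq:drift} gives $\sigma(v_{k+1}-v_k)\ge c_4/k$ for large $k$. This contradicts the convergence of $v_k$.
\end{proof}

\begin{rem}[{\bf Locking intervals}]
Fix $\rho$ and a primitive $\lambda$. By Lem.~\ref{lem:circle}, for each integer $p>\log_\rho(1/2)$ the exponents $\alpha$ with $p\in J$ form a closed interval that has $1/(1-\rho^p)$ in its interior. These intervals are disjoint. Case (b) holds in their interiors, case (c) at their endpoints, and case (a) in the gaps between them and everywhere else in $(1,2)$.
\end{rem}

\begin{ex}[{\bf Offspring numbers that are powers of three}]
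Let $\mu$ be critical and supported on $\{0,3,9,27,\dots\}$, with $q_{3^n}\sim C\,3^{-\alpha n}$. It has tail type $(1/3,\lambda,\alpha)$ along $t_n=3^{-n}$, where $\lambda$ is the counting measure on $\mathbb Z$. For all $\alpha$ in an open interval around $3/2$, Thm.~\ref{thm:lock}(b) applies with $p=1$. So $\mu_k$ converges to an invariant measure outside the IGW family, and
\[\frac{\mu({\sf ord}(T)>k+1)}{\mu({\sf ord}(T)>k)}\to\frac13\]
throughout that interval. For a regularly varying tail with the same exponent $\alpha$, the limit of this ratio is $1-1/\alpha$.
\end{ex}

\begin{cor}[{\bf Cycles}]\label{cor:cycles}
For every $n\ge1$ there is a critical measure of exact period $n$ under $\cP$.
\end{cor}

\begin{proof}
Take a primitive $\lambda$ and $\rho<2^{-n}$, so that $\log_\rho(1/2)<1/n$. The iterate $F^n(0)$ is continuous in $\alpha$. By Lem.~\ref{lem:circle}, it exceeds $1$ for $\alpha$ near $1$ and is less than $1$ for $\alpha$ near $2$. For some $\alpha$ we therefore have $0<F(0)<\dots<F^n(0)=1$. By \eqref{eq:circle}, $\nu_0$ has exact period $n$.
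\end{proof}

\subsection{Limit points}
Let $\cM_1\subset\cM$ be the set of critical measures. The mean is lower semicontinuous, so $\cM_1$ is a $G_\delta$ subset of $\cM$ and hence a Baire space.

\begin{thm}[{\bf Limit points of iterated pruning}]\label{thm:generic}
For every $\mu\in\cM_1$, all limit points of $(\mu_k)$ belong to $\cL$. For all $\mu$ in a dense $G_\delta$ subset of $\cM_1$, the set of limit points is the whole of $\cL$.
\end{thm}

\begin{proof}
The first statement follows from Lems.~\ref{lem:prune} and \ref{lem:scale}. For an open set $U\subset\cM$ that meets $\cL$, and $n\ge1$, let
\[W_{U,n}=\{\mu\in\cM_1:\ \mu_k\in U\text{ for some }k\ge n\}.\]
This set is open in $\cM_1$. It suffices to show that it is dense, since we may then intersect over $n$ and over $U$ in a countable base.

A branching mechanism \eqref{eq:mech} is the pointwise limit, as $j\to\infty$, of
\[(\beta_2+1/j)x^2+\beta_1\frac{\varphi(jx)}j+\int_{[1/j,j]}\varphi(xr)\,\Pi(dr).\]
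Hence $U$ contains a measure $[x^2+\Phi(x)]$, where $\Phi(x)=\int\varphi(xr)\Pi_0(dr)$ and $\Pi_0$ is finite with compact support in $(0,\infty)$. In particular, $\Phi'$ is bounded. Truncating the sum in \eqref{eq:psi} shows that the measures with bounded offspring number are dense in $\cM_1$. Let $[\psi]$ be one of them, so that $\psi(x)\sim bx^2$ at $0$ with $b>0$. Put $\psi_0=\psi$ and
\[\psi_t(x)=\psi(x)+b\,t^2\,\Phi(x/t),\qquad0<t\le1.\]
The measures $[\psi_t]$ are critical, and $\psi_t(x)$ and $\psi_t'(x)$ are jointly continuous in $(t,x)\in[0,1]^2$.

Let $x_k(t)$ be the probability that the order exceeds $k$ under $[\psi_t]$. By Lem.~\ref{lem:prune}, it is continuous in $t\in[0,1]$ and takes values in $(0,2^{-k}]$. By the intermediate value theorem, there is $t_k\in(0,2^{-k}]$ with $x_k(t_k)=t_k$. As $k\to\infty$, we have $[\psi_{t_k}]\to[\psi]$, while
\[\cP^k[\psi_{t_k}]=[\psi_{t_k}(t_k\,\cdot)]=\Big[\frac{\psi(t_kx)}{b\,t_k^2}+\Phi(x)\Big]\to[x^2+\Phi(x)]\in U.\]
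So $[\psi]$ lies in the closure of $W_{U,n}$.
\end{proof}

\subsection{Explicit Tokunaga coefficients and Horton law}
The order of a non-root vertex is the order of the planted subtree formed by its parental edge and its descendants. A {\it branch} is a maximal path of vertices of equal order. For $i<j$, the Tokunaga coefficient $T_{i,j}$ is the mean number of vertices of order $i$ whose parent lies on a given branch of order $j$, reduced by $2$ if $i=j-1$. Let $\cN_k[K]$ be the mean number of branches of order $k$, given that the tree has order $K$.

We use two known results. First, with $\pi_i=x_{i-1}-x_i$, the formulas of \cite[Lem.~6]{KZ21} read, in our notation,
\be\label{eq:Tij}
T_{i,j}=\pi_i\,\frac{\psi'(x_{j-2})-\psi'(x_{j-1})-{\bf 1}_{\{i<j-1\}}\pi_{j-1}\psi''(x_{j-2})}{\psi(x_{j-1})}
+\pi_i\,\frac{\psi''(x_{j-1})}{\psi'(x_{j-1})}-2\delta_{i,j-1}.
\ee
Here we have used $\pi_{j-1}\psi'(x_{j-2})=\psi(x_{j-2})$. Second, suppose that $T_{i,j}=T_{j-i}$ (the Toeplitz property) and $\limsup T_k^{1/k}<\infty$. Then $\cN_k[K]/\cN_1[K]\to w_0^{k-1}$ as $K\to\infty$, where $w_0$ is the only zero of $-1+2z+\sum_{k\ge1}T_kz^k$ in $(0,1/2]$; see \cite{KZ16} and \cite[Thm.~1]{KZ21}.

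\begin{cor}[{\bf Tokunaga coefficients and Horton exponent}]\label{cor:Tok}
For the measure $\SGW(q,\lambda)$ put $c=(1-q)^{-1}$, $R=c^{\alpha(q,\lambda)}$, and $\eta=2qq_2$. Then $T_{i,j}=T_{j-i}$, where
\[T_1=R-2-(1-\eta)c,\qquad T_k=(1-\eta)(R-c)\,c^{k-1}\quad(k\ge2).\]
The strong Horton law holds with exponent $R$: for every $k$, $\cN_k[K]/\cN_1[K]\to R^{1-k}$ as $K\to\infty$.
\end{cor}

\begin{proof}
Invariance gives $x_k=c^{-k}$ and $\pi_i=qc^{1-i}$. By \eqref{eq:semi},
\[\psi(x_k)=qR^{-k},\qquad\psi'(x_k)=(c/R)^k,\qquad\psi''(x_k)=2q_2(c^2/R)^k.\]
Substitution into \eqref{eq:Tij} gives the stated coefficients. Since $R>c>2$ and
\[-1+\frac2R+\sum_{k\ge1}\frac{T_k}{R^k}=-\frac{(1-\eta)c}R+\frac{(1-\eta)c}R=0,\]
we have $w_0=1/R$.
\end{proof}

\section{Discussion}
Horton pruning observes the function $\psi$ only along the scales $x_k$. Invariance at these scales is semistability, and the profile $\lambda$ is exactly the freedom that it leaves. Condition \eqref{R} selects the stable case, both among the invariant measures and among the convergent trajectories.

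Theorem~\ref{thm:basin} decides convergence, and identifies the limit, for every critical measure. Outside the regular case its criterion refers to the sequence $x_k$. Theorem~\ref{thm:lock} shows how far this reference can be removed. The tail type decides whether a limit exists, except at the endpoints of the locking intervals, where it does not suffice. Inside those intervals it determines the limit up to finitely many choices, and the choice can depend on $q_2$.

The argument is not tied to the Horton rule. Any hereditary reduction, or generalized dynamical pruning, of a Galton-Watson tree with exponential edge lengths acts on the offspring distribution by $\mu\mapsto\mu^{[t]}$, where $t$ is the survival probability \cite{DW19,KXZ23}. Lemma~\ref{lem:fixed} therefore also describes the tree shapes preserved by a single reduction of this kind with $0<t<1$.

\end{document}
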